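\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Ha}{H_{\mathrm{a}}}
\newcommand{\Heff}{H_{\mathrm{eff}}}
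\newcommand{\Vb}{V_{\mathrm{bend}}}
\newcommand{\av}[1]{\langle #1\rangle_0}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\err}{err}

\begin{document}

\title[Minimal coupling up to the critical field strength]{Minimal Coupling in Quantum Waveguides up to the Critical Field Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider massive and hollow quantum waveguides of width $\eps$, in any dimension and codimension, in magnetic fields of strength $\eps^{-\sigma}$. For every $\sigma<2$ we show that the effective Hamiltonian is the minimally coupled non-magnetic one plus an explicit non-negative potential, and we find the optimal order of the eigenvalue error. Haag, Lampart and Teufel treated $\sigma=0$ and $\sigma=1$. Their best estimate for $\sigma=1$ requires the induced magnetic potential to be exact, and we remove this hypothesis. For every $\sigma<2$ we also construct effective differential operators that are accurate to any power of $\eps$. Both approximations break down at $\sigma=2$. For $\sigma\geq2$ we locate the spectrum to leading order by means of straight waveguides in constant fields.
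\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns magnetic Laplacians on thin domains, with a field that may grow as the domain shrinks. The domains are the generalised quantum waveguides of \cite{HLT15}. A massive waveguide is an $\eps$-thin neighbourhood $\cT^\eps$ of a $b$-dimensional submanifold $c:B\hookrightarrow\RR^{b+f}$, with cross-sections of variable size and shape. A hollow waveguide is the boundary of a massive one. We ask for which field strengths the spectrum is described by an operator on $B$, and how accurately.

Let $\cA$ be a magnetic potential with field $\cB=\dd\cA$, and let $\beta\geq0$. The Hamiltonian is
\[
H=\eps^2(\dd+\I\beta\cA)^*(\dd+\I\beta\cA)\quad\text{on }L^2(\cT^\eps),
\]
with Dirichlet conditions in the massive case. The natural parameters are
\[
\delta:=\beta\eps^2\qquad\text{and}\qquad\eta:=\eps+\delta .
\]
The number $\delta$ measures the flux through an area $\eps^2$. It tends to zero for $\beta=\eps^{-\sigma}$ exactly when $\sigma<2$, and we call such fields subcritical. We write $\Lambda_0<\Lambda$ for the infima over $B$ of the first and second eigenvalues of the rescaled cross-sections, and $E_0(X)\leq E_1(X)\leq\dots$ for the min-max values of an operator $X$.

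Krej\v{c}i\v{r}\'ik and Raymond \cite{KR14} derived effective operators for infinite strips and tubes of constant cross-section when $\sigma\leq1$, and left the regime $\eps\beta\gg1$ aside. Layers with $\sigma=0$ are treated in \cite{KRT15}. For thin planar rings with Neumann conditions, Helffer and Kachmar \cite{HK} found the asymptotics of the lowest eigenvalue for $\sigma\leq1$ and showed that the unscaled eigenvalue diverges if $\eps\beta\to\infty$.

The work closest to ours is that of Haag, Lampart and Teufel \cite{HLT}, which builds on \cite{LT17,HL19} and covers all generalised waveguides for $\sigma\in\{0,1\}$. Their adiabatic operator $\Ha$ is the compression of $H$ to the magnetic ground states of the cross-sections. Their main result \cite[Theorem~4.4]{HLT} identifies $\Ha$, for $\sigma=0$, with the non-magnetic adiabatic operator minimally coupled to an effective potential. At energies $\Lambda_0+\cO(\eps^\alpha)$, $0<\alpha\leq2$, they show that $\Ha$ gives the eigenvalues of $H$ up to $\cO(\eps^{2+\alpha})$ and its spectrum up to $\cO(\eps^{2+\alpha/2})$ \cite[Theorem~3.3]{HLT}. For $\sigma=1$ this is proved only if $\cA_B:=c^*\cA$ is exact. That hypothesis excludes closed tubes which enclose a flux and layers which are crossed by the field lines. The authors expected that $\Ha$ would need additional terms in those cases.

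Our main result, Theorem~\ref{thm:main}, extends minimal coupling to all subcritical fields, with no condition on $\cA_B$. The effective Hamiltonian is
\[
\Heff=H_{\mathrm{mc}}+\delta^2W,
\]
where $H_{\mathrm{mc}}$ is the non-magnetic adiabatic operator minimally coupled to $\beta\cA_{\mathrm{eff}}$. The one-form $\cA_{\mathrm{eff}}$ and the potential $W\geq0$ are explicit and do not depend on $\beta$. Below any fixed energy $E<\Lambda$ we prove
\begin{equation}\label{eq:intro}
0\leq E_j(\Heff)-E_j(H)\leq C\eta^2\bigl(|E_j(H)-\Lambda_0|+\eta^2\bigr)
\end{equation}
uniformly in $j$, and the same bound for the distance between the spectra. At energies $\Lambda_0+\cO(\eps^\alpha)$ the error is therefore of order
\[
\eps^{2+\alpha}\quad(\sigma\leq1),\qquad\qquad
\eps^{4-2\sigma}\bigl(\eps^\alpha+\eps^{4-2\sigma}\bigr)\quad(1\leq\sigma<2).
\]
The same estimates hold for $\Ha$ itself (Corollary~\ref{cor:Ha}), so the additional terms expected in \cite{HLT} are not needed.

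As an example, take a layer of width $\eps$ centred on a surface in $\RR^3$. The normal component of the field enters through minimal coupling to $\cA_B$, and the tangential component $\cB_{\mathrm{tan}}$ through
\[
W=\Bigl(\frac1{12}-\frac1{2\pi^2}\Bigr)|\cB_{\mathrm{tan}}|^2+\cO(\eps).
\]

Three further results complete the picture. Theorem~\ref{thm:all} gives differential operators on $B$ that approximate $H$ up to $\cO(\eta^N)$ for any $N$. This extends the spectral conclusion of \cite[Theorem~3.1]{HLT} to every $\sigma<2$. Theorem~\ref{thm:sharp} shows that \eqref{eq:intro} is optimal for all subcritical field strengths and on all energy scales, and that the error does not tend to zero for $\sigma=2$. Theorem~\ref{thm:critical} describes the spectrum for $\sigma\geq2$. It is a leading-order statement, and we do not claim that its error is optimal.

The paper is organised as follows. Section~\ref{sec:setting} fixes the geometry and the gauge. In Section~\ref{sec:adiabatic} we estimate the error of a class of adiabatic approximations by a Schur complement (Feshbach) argument for quadratic forms. Related form methods are used in \cite{KRRS}. Section~\ref{sec:sub} selects the member of this class that equals $\Heff$. Sections~\ref{sec:all} and~\ref{sec:critical} treat higher orders and $\sigma\geq2$. Section~\ref{sec:tubes} contains the examples and the proof of optimality.

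\section{Generalised Quantum Waveguides}\label{sec:setting}

We use the setting of \cite[Section~2]{HLT}. The submanifold $B$ is complete in the induced metric $g_B$ and has a tubular neighbourhood $\cT$ of fixed radius. The waveguide is a submanifold $M$ of the corresponding part of the normal bundle, such that $\pi:M\to B$ is a fibre bundle with compact connected fibre $F$. The fibres $M_x\subset N_xB$ are closures of smooth domains (massive case) or boundaries of such domains (hollow case). Let $\nu:M\to\RR^{b+f}$ assign to each point the normal vector that it represents. Then
\[
\cT^\eps=\iota_\eps(M),\qquad\iota_t:=c\circ\pi+t\nu .
\]

We assume that $M$ has bounded geometry \cite[Definition~2.2]{HLT}, and use this in the following form. The manifold $(B,g_B)$ has bounded geometry. Over every geodesic ball $U$ of some fixed radius $r_0$ there is a trivialisation $\pi^{-1}(U)\cong U\times F$ in which $\dd c$, $\nu$, the metric $g$ defined below and its inverse are bounded with all derivatives, independently of $U$. Here $U$ carries normal coordinates and $F$ a fixed finite atlas.

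The real one-form $\cA$ is smooth on $\cT$, and $\cB$ is bounded there with all derivatives. We need no bound on $\cA$, so constant fields are allowed on unbounded waveguides.

Except in Sections~\ref{sec:critical} and~\ref{sec:fail}, $\eta$ is small. A family of tensor fields depending on $(\eps,\delta)$ is called \emph{bounded} if each of its derivatives is bounded in these trivialisations, uniformly in $U$, $\eps$ and $\delta$. For tensor fields, $\cO(t)$ means $t$ times a bounded family. Constants $c,C>0$ never depend on $\eps$ or $\beta$.

\subsection{The Metric}

A vector tangent to a fibre is called vertical. The horizontal lift $X^\sH\in TM$ of $X\in T_xB$ is the lift for which the normal part $\gimel(X)\in N_xB$ of $\dd\nu(X^\sH)$ is orthogonal to $M_x$. In the massive case $\gimel=0$. If $V$ is vertical and $\cW$ is the Weingarten map of $B$, then
\begin{equation}\label{eq:diota}
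\dd\iota_t(V)=tV,\qquad\dd\iota_t(X^\sH)=\bigl(1-t\cW(\nu)\bigr)X+t\,\gimel(X).
\end{equation}
The metric induced by $\eps^{-1}\iota_\eps$ is thus the orthogonal sum
\[
G^\eps=\eps^{-2}G_{\mathrm{hor}}+g_\sV,\qquad
G_{\mathrm{hor}}(X,X)=|(1-\eps\cW(\nu))X|^2+\eps^2|\gimel(X)|^2,
\]
where $g_\sV$ is the metric of the fibres. We set $g:=\pi^*g_B+g_\sV$ and split $\dd=\dd_\sH+\dd_\sV$.

We omit $\pi^*$ from now on. Horizontal vectors and covectors are identified through $g_B$, and a dot denotes the complex bilinear product given by $g_B$. With these conventions
\[
\gamma:=G_{\mathrm{hor}}^{-1}=1+\cO(\eps),\qquad\rho:=(\det G_{\mathrm{hor}})^{1/2}=1+\cO(\eps).
\]
For a vector field $X$ on $B$ we have $\dive_gX^\sH=\dive_{g_B}X+\mathfrak m\cdot X$. Here $-\mathfrak m$ is the mean curvature vector of the fibres in $(M,g)$. It is bounded, and it vanishes in the massive case.

\subsection{The Magnetic Potential}

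We use the radial gauge in the normal directions.

\begin{Lemma}\label{lem:gauge}
Up to an exact form, $\iota_\eps^*\cA$ equals $\cA_B+\eps a_\sH+\eps^2a_\sV$, where $a_\sH$ is horizontal, $a_\sV$ is vertical and both are bounded. On $M_x$,
\[
a_\sH(X)=\cB_{c(x)}(\nu,X)+\cO(\eps),\qquad a_\sV(V)=\tfrac12\cB_{c(x)}(\nu,V)+\cO(\eps).
\]
\end{Lemma}

\begin{proof}
Cartan's formula gives $\partial_t\iota_t^*\cA=\dd(\cA_{\iota_t}(\nu))+\cB_{\iota_t}(\nu,\dd\iota_t\,\cdot\,)$. Integrating over $[0,\eps]$ and using \eqref{eq:diota}, we obtain the claim with
\[
a_\sH(X)=\int_0^1\cB_{\iota_{\eps s}}\bigl(\nu,\dd\iota_{\eps s}X^\sH\bigr)\,\dd s,\qquad
a_\sV(V)=\int_0^1s\,\cB_{\iota_{\eps s}}(\nu,V)\,\dd s.\qedhere
\]
\end{proof}

\subsection{The Waveguide Hamiltonian}

On $B$ we put $D:=\eps(\dd+\I\beta\cA_B)$ and $L:=D^*D$. On $M$ we put
\[
D_\sH:=\eps(\dd_\sH+\I\beta\cA_B)+\I\delta a_\sH,\qquad D_\sV:=\dd_\sV+\I\delta a_\sV .
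\]
We pull back by $\iota_\eps$, change the gauge as in Lemma~\ref{lem:gauge} and multiply by $\rho^{1/2}$. Then $H$ becomes the operator on $\cH:=L^2(M,\vol_g)$ with quadratic form
\begin{align*}
q[\Psi]&=\langle D_\sH\Psi,\gamma D_\sH\Psi\rangle+\|D_\sV\Psi\|^2+\langle\Psi,V_\rho\Psi\rangle,\\
V_\rho&=\rho^{-1/2}\Delta_\sV\rho^{1/2}+\eps^2\rho^{-1/2}\dive_g\bigl(\gamma\,\dd_\sH\rho^{1/2}\bigr).
\end{align*}
Smooth functions of compact support that vanish on $\partial M$ are a form core. Sesquilinear forms are antilinear in their first argument.

Following \cite[Section~3]{HLT}, we write $V_\rho=v+\eps^2\Vb$, where $v=0$ in the massive case and $v=\rho^{-1/2}\Delta_\sV\rho^{1/2}=\cO(\eps)$ in the hollow case. The bending potential $\Vb$ is bounded. In the massive case this holds because $\rho=\det(1-\eps\cW(\nu))$ depends on $\nu$ only through $\eps\nu$. Thus
\[
H=D_\sH^*\gamma D_\sH+H^\sV+\eps^2\Vb,\qquad H^\sV:=D_\sV^*D_\sV+v.
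\]

Let $\lambda_0(x)<\lambda_1(x)$ be the first two eigenvalues of $-\Delta_\sV$ on $M_x$, with Dirichlet conditions if $\partial M_x\neq\emptyset$. Then $\Lambda_0=\inf\lambda_0$ and $\Lambda=\inf\lambda_1$. The operator $H_0^\sV:=-\Delta_\sV+v$ also has lowest eigenvalue $\lambda_0(x)$, since in the hollow case it annihilates $\rho^{1/2}$. Let $\phi_0\geq0$ be its normalised ground state and $P_0$ the fibrewise projection onto $\phi_0$. We set
\[
R:=(H_0^\sV-\lambda_0)^{-1}(1-P_0),\qquad\av{u}(x):=\int_{M_x}u\,\phi_0^2 .
\]

\begin{Lemma}\label{lem:fibre}
\begin{enumerate}
\item[(a)] We have $\inf(\lambda_1-\lambda_0)>0$, and $\lambda_0$ and $\phi_0$ are bounded.
\item[(b)] If $u$ is bounded, then $Ru$ and $(Ru)/\phi_0$ are bounded.
\item[(c)] The lowest eigenvalue of $H^\sV$ is simple and equals $\lambda_0+\cO(\delta^2)$. It has a normalised eigenfunction $\phi_\cA=\phi_0+\cO(\delta)$.
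\end{enumerate}
\end{Lemma}

\begin{proof}
In the trivialisations, the $H^\sV(x)$ are uniformly elliptic Dirichlet operators on the fixed compact manifold $F$. Their coefficients, and all derivatives of these in $(x,\delta)$, are bounded in $C^\infty(F)$. By the Arzel\`a--Ascoli theorem the pairs $(g_\sV,v)$ lie in a compact set of metrics and potentials.

For each pair in this set the lowest eigenvalue is simple, because $F$ is connected. The eigenfunction is positive in the interior, and by Hopf's lemma its normal derivative does not vanish on $\partial F$. By compactness the gap and these lower bounds are uniform.

The ground state projection and the reduced resolvent are therefore contour integrals of uniformly bounded resolvents. Differentiating them in $(x,\delta)$ and using elliptic regularity gives (a), the bound on $Ru$, and smooth dependence of the ground state on $\delta$ with uniform bounds. The bound on $(Ru)/\phi_0$ follows from Taylor's formula at $\partial F$, where both functions vanish. Finally, complex conjugation shows that the lowest eigenvalue is even in $\delta$, which completes (c).
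\end{proof}

\section{The Adiabatic Approximation}\label{sec:adiabatic}

An adiabatic approximation restricts $H$ to products of a function on $B$ with a fixed function on the fibres. The latter need not be an exact eigenfunction of $H^\sV$, and this freedom is what leads to minimal coupling.

\begin{Definition}
A \emph{profile} is a bounded family of functions $\varphi$ on $M$ that vanish on $\partial M$ and satisfy
\[
\|\varphi\|_{L^2(M_x)}=1,\qquad\varphi=\phi_0+\cO(\delta),\qquad(H^\sV-\lambda_0)\varphi=\cO(\delta^2).
\]
It defines an isometry $J:L^2(B)\to\cH$, $J\psi:=\varphi\psi$. The operator $h$ of the form $h[\psi]:=q[J\psi]$ is the \emph{adiabatic operator of the profile}.
\end{Definition}

\begin{Theorem}\label{thm:adiabatic}
Let $h$ be the adiabatic operator of a profile and let $E<\Lambda$. There are $C,\eta_0>0$ such that the following holds whenever $\eta\leq\eta_0$, with
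\[
\err(z):=C\eta^2\bigl(|z-\Lambda_0|+\eta^2\bigr).
\]
\begin{enumerate}
\item[(i)] If $E_j(H)\leq E$, then $0\leq E_j(h)-E_j(H)\leq\err(E_j(H))$.
\item[(ii)] If $z\leq E$ lies in one of the sets $\spec(H)$, $\spec(h)$, then its distance to the other is at most $\err(z)$.
\end{enumerate}
\end{Theorem}

The proof keeps the large potential $\beta\cA_B$ inside the derivative $D$. The coupling to the other transversal modes is then controlled by the magnetic kinetic energy $\|D\psi\|^2$, which is small at low energies whether or not $\cA_B$ is exact.

\begin{Lemma}\label{lem:blocks}
The maps $J$ and $J^*$ are continuous between the form domains of $L$ and $H$. For $\psi$ and $\Psi$ in these domains with $J^*\Psi=0$,
\begin{gather}
\tfrac12\|D\psi\|^2-C\eta^2\|\psi\|^2\leq(h-\lambda_0)[\psi]\leq2\|D\psi\|^2+C\eta^2\|\psi\|^2,\label{eq:diag}\\
q[\Psi]\geq\tfrac12\|D_\sH\Psi\|^2+(\Lambda-C\eta)\|\Psi\|^2,\label{eq:perp}\\
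|q(\Psi,J\psi)|\leq C\eta\bigl(\|\Psi\|+\|D_\sH\Psi\|\bigr)\bigl(\|D\psi\|+\eta\|\psi\|\bigr).\label{eq:off}
\end{gather}
\end{Lemma}

\begin{proof}
Both maps preserve smoothness and compact support, and $J\psi$ vanishes on $\partial M$. It is therefore enough to compute on the form cores. Put
\[
\omega:=\eps\,\dd_\sH\varphi+\I\delta a_\sH\varphi=\cO(\eta).
\]
For a function $\psi$ and a one-form $\xi$ on $B$ the product rule gives
\begin{equation}\label{eq:product}
D_\sH(\varphi\psi)=\varphi D\psi+\omega\psi,\qquad
D_\sH^*(\varphi\xi)=\varphi D^*\xi-(\omega+\eps\mathfrak m\varphi)\cdot\xi .
\end{equation}
The first identity and $\langle\varphi,H^\sV\varphi\rangle_{L^2(M_x)}=\lambda_0+\cO(\delta^2)$ yield \eqref{eq:diag}, and hence the continuity of $J$. Pairing the second with an arbitrary $\Phi$ in the core gives $\|DJ^*\Phi\|\leq\|D_\sH\Phi\|+C\eta\|\Phi\|$, which is the continuity of $J^*$.

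Now let $J^*\Psi=0$. On each fibre $|\langle\phi_0,\Psi\rangle|\leq C\delta\|\Psi\|$, so that $\langle\Psi,H_0^\sV\Psi\rangle\geq(\Lambda-C\eta)\|\Psi\|^2$. Since $H^\sV\geq(1-\delta)H_0^\sV-C\eta$, this proves \eqref{eq:perp}.

For \eqref{eq:off}, write $\gamma D_\sH J\psi=\varphi D\psi+(\gamma-1)\varphi D\psi+\gamma\omega\psi$ and integrate by parts in the first and third terms. There are no boundary terms, as $\Psi$ vanishes on $\partial M$. The functions $\varphi L\psi$ and $\varphi\lambda_0\psi$ are orthogonal to $\Psi$, so we obtain
\begin{equation}\label{eq:identity}
\begin{split}
q(\Psi,J\psi)={}&-\bigl\langle\Psi,\bigl((1+\gamma)\omega+\eps\mathfrak m\varphi\bigr)\cdot D\psi\bigr\rangle\\
&+\langle D_\sH\Psi,(\gamma-1)\varphi D\psi\rangle+\langle\Psi,u\psi\rangle,
\end{split}
\end{equation}
where
\[
u=-\eps\dive_g(\gamma\omega)-\I\delta a_\sH\cdot\gamma\omega+(H^\sV-\lambda_0)\varphi+\eps^2\Vb\varphi=\cO(\eta^2).
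\]
Each term is bounded by the right-hand side of \eqref{eq:off}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adiabatic}]
Fix $E'$ with $\max(E,\Lambda_0)<E'<\Lambda$. By \eqref{eq:diag} there is $C_0$ such that, with $z_0:=\Lambda_0-C_0\eta^2$,
\[
T:=h-z_0\geq\tfrac12(L+\eta^2).
\]
Let $H_\perp$ be the operator of the restriction of $q$ to $\ker J^*$. For $z\leq E'$ and small $\eta$, \eqref{eq:perp} gives $(H_\perp-z)[\Psi]\geq c(\|\Psi\|+\|D_\sH\Psi\|)^2$. By \eqref{eq:off} there are then operators $K_z:L^2(B)\to\ker J^*$ with
\[
q(\Psi,J\psi)=\langle(H_\perp-z)^{1/2}\Psi,K_zT^{1/2}\psi\rangle,\qquad\|K_z\|^2\leq\kappa:=C\eta^2\leq\tfrac12.
\]
Write $t:=z-z_0$ and $F_z:=1-tT^{-1}-K_z^*K_z$. For $\Phi=J\psi+\Psi$ with $J^*\Psi=0$, completing the square gives
\begin{equation}\label{eq:schur}
(q-z)[\Phi]=\langle T^{1/2}\psi,F_zT^{1/2}\psi\rangle+\bigl\|(H_\perp-z)^{1/2}\Psi+K_zT^{1/2}\psi\bigr\|^2.
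\end{equation}
In particular
\begin{equation}\label{eq:lower}
(q-z)[\Phi]\geq(1-\kappa)\,T[J^*\Phi]-t\,\|J^*\Phi\|^2 .
\end{equation}
The map $\Phi\mapsto(T^{1/2}\psi,(H_\perp-z)^{1/2}\Psi+K_zT^{1/2}\psi)$ is an isomorphism from the form domain onto $L^2(B)\oplus\ker J^*$, and it turns $q-z$ into $F_z\oplus1$. Hence $z\in\spec(H)$ if and only if $F_z$ is not invertible. Since $F_z\geq\frac12$ for $z\leq z_0$, we have $\inf\spec(H)>z_0$.

(i) The min-max principle gives $E_j(H)\leq E_j(h)$. If $E_j(H)<z\leq E'$, then $q-z$ is negative definite on a space of dimension $j+1$. By \eqref{eq:lower}, $J^*$ is injective on this space and $(1-\kappa)T-t$ is negative definite on its image. Letting $z\downarrow E_j(H)$ we find
\[
(1-\kappa)\bigl(E_j(h)-z_0\bigr)\leq E_j(H)-z_0,
\]
which implies (i).

(ii) Let $z\in\spec(H)$. As $F_z$ is not invertible and $\|K_z^*K_z\|\leq\kappa$, there is $s\in\spec(T)$ with $|1-t/s|\leq\kappa$. Thus $|s-t|\leq2\kappa t$, as required.

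Conversely, let $z\in\spec(h)$ and choose a normalised Weyl sequence $\psi_n$. The vectors
\[
\Phi_n:=J\psi_n-(H_\perp-z)^{-1/2}K_zT^{1/2}\psi_n
\]
have norm at least one. By the polarised form of \eqref{eq:schur}, and by \eqref{eq:lower} at $z_0$,
\[
|(q-z)(\Phi,\Phi_n)|=|\langle T^{1/2}J^*\Phi,F_zT^{1/2}\psi_n\rangle|
\leq\bigl(2(q-z_0)[\Phi]\bigr)^{1/2}\bigl(\kappa\sqrt t+o(1)\bigr)
\]
for every $\Phi$ in the form domain. The spectral theorem now gives $s\in\spec(H-z_0)$ with $|s-t|\leq\kappa\sqrt{2st}$. Hence $|s-t|\leq C\kappa t$.
\end{proof}

\begin{Corollary}\label{cor:Ha}
Theorem~\ref{thm:adiabatic} holds for the adiabatic operator $\Ha$ of \cite{HLT}. In particular, for $\sigma\leq1$ and $0<\alpha\leq2$, it gives the min-max values and the spectrum of $H$ at energies $\Lambda_0+\cO(\eps^\alpha)$ up to $\cO(\eps^{2+\alpha})$, whether or not $\cA_B$ is exact.
\end{Corollary}

\begin{proof}
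By definition $\Ha=P_\cA HP_\cA$, where $P_\cA$ is the ground state projection of the vertical operator. The gauge of \cite{HLT} differs from ours by an exact form. The corresponding gauge transformation conjugates both $H$ and $H^\sV$, and so it conjugates $\Ha$. In our gauge, $\Ha$ is the adiabatic operator of $\phi_\cA$, which is a profile by Lemma~\ref{lem:fibre}(c).
\end{proof}

Letting $j\to\infty$ in (i) also compares the thresholds of the essential spectra. If $E_j(\Ha)=\Lambda_0+\cO(\eps^\alpha)$ lies at least $c\eps^\alpha$ below the essential spectrum of $\Ha$, as assumed in \cite[Theorem~3.3]{HLT}, then $E_j(H)$ is therefore a discrete eigenvalue for small $\eps$.

\section{Subcritical Magnetic Fields ($\sigma<2$)}\label{sec:sub}

To first order in $\delta$, the magnetic field changes only the phase of the transversal ground state. We keep this phase and discard all further corrections. This amounts to choosing, on each fibre, a weighted version of the Coulomb gauge familiar from weak-field asymptotics (cf.\ \cite{FH10}).

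\begin{Lemma}\label{lem:coulomb}
There is a bounded real function $\chi$ on $M$, independent of $\beta$, with $\av{\chi}=0$ and
\begin{equation}\label{eq:coulomb}
\dive_\sV\bigl(\phi_0^2(a_\sV-\dd_\sV\chi)\bigr)=0 .
\end{equation}
The function $\varphi=e^{-\I\delta\chi}\phi_0$ is a profile.
\end{Lemma}

\begin{proof}
The function
\[
u:=-\phi_0^{-1}\dive_\sV(\phi_0^2a_\sV)=-2g_\sV(a_\sV,\dd_\sV\phi_0)-\phi_0\dive_\sV a_\sV
\]
is bounded and fibrewise orthogonal to $\phi_0$. By Lemma~\ref{lem:fibre}(b), $\chi:=(Ru)/\phi_0$ is bounded, and $\av\chi=0$. The identity $(H_0^\sV-\lambda_0)(\phi_0\chi)=-\phi_0^{-1}\dive_\sV(\phi_0^2\dd_\sV\chi)$ gives \eqref{eq:coulomb}. With $\hat a_\sV:=a_\sV-\dd_\sV\chi$ we then have
\begin{equation}\label{eq:vertical}
e^{\I\delta\chi}(H^\sV-\lambda_0)\varphi=-\I\delta\phi_0^{-1}\dive_\sV(\phi_0^2\hat a_\sV)+\delta^2|\hat a_\sV|^2\phi_0=\delta^2|\hat a_\sV|^2\phi_0 .
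\end{equation}
The other properties of a profile are immediate.
\end{proof}

We put $\hat a_\sH:=a_\sH-\eps\,\dd_\sH\chi$ and define
\begin{gather*}
\cA_1:=\av{\gamma}^{-1}\av{\gamma\hat a_\sH},\qquad\cA_{\mathrm{eff}}:=\cA_B+\eps\cA_1,\\
W:=\av{|\hat a_\sH-\cA_1|_\gamma^2+|\hat a_\sV|^2},
\end{gather*}
where $|\xi|_\gamma^2=\bar\xi\cdot\gamma\xi$. None of these depends on $\beta$. Since $\cA_1=\av{a_\sH}+\cO(\eps)$, the form $\cA_{\mathrm{eff}}$ agrees with the one in \cite[Theorem~4.4]{HLT} up to $\cO(\eps^2)$. With the non-magnetic Born--Huang potential
\[
V_{\mathrm{BH}}:=\int_{M_x}|\dd_\sH\phi_0|_\gamma^2-\dive_{g_B}\int_{M_x}\phi_0\,\gamma\,\dd_\sH\phi_0,
\]
the minimally coupled non-magnetic adiabatic operator is
\[
H_{\mathrm{mc}}:=\eps^2(\dd+\I\beta\cA_{\mathrm{eff}})^*\av{\gamma}(\dd+\I\beta\cA_{\mathrm{eff}})+\lambda_0+\eps^2V_{\mathrm{BH}}+\eps^2\av{\Vb}.
\]

\begin{Theorem}\label{thm:main}
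Let $M$ be a massive or hollow waveguide of bounded geometry, let $\cB$ be bounded with all derivatives, and let $E<\Lambda$. There are $C,\eta_0>0$ such that, for all $\eps>0$ and $\beta\geq0$ with $\eps+\beta\eps^2\leq\eta_0$, statements (i) and (ii) of Theorem~\ref{thm:adiabatic} hold with $h$ equal to
\[
\Heff:=H_{\mathrm{mc}}+\delta^2W .
\]
Moreover $|W-W_0|\leq C\eps$, where
\begin{equation}\label{eq:W0}
\begin{split}
W_0(x)={}&\Bigl\langle\bigl|\cB_{c(x)}(\nu-\av{\nu},\cdot\,)|_{T_xB}\bigr|^2\Bigr\rangle_0\\
&+\min_{\chi\in C^\infty(M_x)}\Bigl\langle\bigl|\tfrac12\cB_{c(x)}(\nu,\cdot\,)|_{TM_x}-\dd\chi\bigr|^2\Bigr\rangle_0
\end{split}
\end{equation}
and the averages in \eqref{eq:W0} are taken at $\eps=0$.
\end{Theorem}

\begin{proof}
We show that $\Heff$ is exactly the adiabatic operator of the profile in Lemma~\ref{lem:coulomb}. Let $D':=\eps(\dd+\I\beta\cA_{\mathrm{eff}})=D+\I\delta\cA_1$ and $\tilde a:=\hat a_\sH-\cA_1$. Then
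\[
e^{\I\delta\chi}D_\sH(\varphi\psi)=\phi_0D'\psi+(\eps\,\dd_\sH\phi_0+\I\delta\tilde a\phi_0)\psi .
\]
As $\phi_0$ and $\tilde a$ are real and $2\operatorname{Re}(\bar\psi D'\psi)=\eps\,\dd|\psi|^2$, it follows that
\begin{align*}
|D_\sH(\varphi\psi)|_\gamma^2={}&\phi_0^2|D'\psi|_\gamma^2
+\eps^2\Bigl(|\dd_\sH\phi_0|_\gamma^2|\psi|^2+\phi_0\,\gamma\,\dd_\sH\phi_0\cdot\dd|\psi|^2\Bigr)\\
&+\delta^2\phi_0^2|\tilde a|_\gamma^2|\psi|^2+2\delta\phi_0^2\,\gamma\tilde a\cdot\operatorname{Im}(\bar\psi D'\psi).
\end{align*}
We integrate over $M$. The first term gives the kinetic part of $H_{\mathrm{mc}}$. The second gives $\eps^2V_{\mathrm{BH}}$ after an integration by parts on $B$. The third gives the horizontal part of $\delta^2W$. The last one integrates to zero on each fibre, because $\av{\gamma\tilde a}=0$. By \eqref{eq:vertical}, the rest of $q$ contributes $\lambda_0+\delta^2\av{|\hat a_\sV|^2}+\eps^2\av{\Vb}$. Thus $h=\Heff$, and Theorem~\ref{thm:adiabatic} applies.

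For the last claim, note that \eqref{eq:coulomb} says that $\chi$ minimises $\av{|a_\sV-\dd_\sV\chi|^2}$. Likewise $\cA_1(x)$ minimises $\av{|\hat a_\sH-\xi|_\gamma^2}$ over $\xi\in T_x^*B$. Both minima are squared distances to a subspace. Setting $\eps=0$ changes the weights $\phi_0^2$ and $\gamma$ by factors $1+\cO(\eps)$, and the forms $\hat a_\sH$ and $a_\sV$ by $\cO(\eps)$. Together with Lemma~\ref{lem:gauge} this gives \eqref{eq:W0}.
\end{proof}

We can now say when minimal coupling alone has the precision obtained in \cite{HLT} for $\sigma=0$.

\begin{Corollary}
Let $\beta=\eps^{-\sigma}$ with $\sigma<2$, let $0<\alpha\leq2$, and suppose that $E_j(H)\leq\Lambda_0+C\eps^\alpha$. If $\sigma\leq1-\alpha/2$, then $E_j(H)-E_j(H_{\mathrm{mc}})=\cO(\eps^{2+\alpha})$. If $\sigma>1-\alpha/2$ and $\inf W_0>0$, this difference is of the exact order $\eps^{4-2\sigma}\gg\eps^{2+\alpha}$.
\end{Corollary}

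\begin{proof}
The number $E_j(\Heff)-E_j(H_{\mathrm{mc}})$ lies between $\delta^2\inf W$ and $\delta^2\sup W$, and $\delta^2=\eps^{4-2\sigma}$. The error in Theorem~\ref{thm:main} is $\cO(\eps^{2+\alpha}+\delta^2\eps^\alpha+\delta^4)$. This is $\cO(\eps^{2+\alpha})$ in the first case and $o(\delta^2)$ in the second.
\end{proof}

\section{Corrections of Higher Order}\label{sec:all}

For $\sigma$ close to $2$, the error of $\Heff$ exceeds the geometric potentials, which are of order $\eps^2$. In this section we make the error smaller than any given power of $\eps$. The recursion we use is a version of Bloch's wave operator method with des Cloizeaux's normalisation \cite{Blo58,Clo60}. Similar expansions underlie space-adiabatic perturbation theory \cite{PST,LT17,HL19}, and a version with a separate magnetic parameter appears in \cite{DL}.

Let $D^k$ be the $k$-th iterate of $D$, coupled to $\eps$ times the Levi-Civita connection of $B$. We consider families of operators
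\[
\psi\mapsto\sum_{k\leq k_0}u_k\cdot D^k\psi,\qquad\psi\in C_c^\infty(B),
\]
with $k_0$ independent of $(\eps,\delta)$. Such a family belongs to $\cD_B$ if the $u_k$ are bounded tensor fields on $B$. It belongs to $\cD_M$ if they are bounded sections of the pulled-back tensor bundles over $M$.

\begin{Theorem}\label{thm:all}
For every $N\geq2$ and small $\eta$ there is a differential operator $H_N\in\Heff+\eta^2\cD_B$ which is essentially self-adjoint on $C_c^\infty(B)$, is bounded below uniformly, and has the following property. For each $E<\Lambda$ there are $C,\eta_0>0$ such that, for $\eta\leq\eta_0$ and every compact interval $\cI\subset(-\infty,E]$,
\[
\rank\id_\cI(H)\leq\rank\id_{\cI'}(H_N),\qquad\rank\id_\cI(H_N)\leq\rank\id_{\cI'}(H),
\]
where $\cI'=\cI+[-C\eta^N,C\eta^N]$. In particular, below $E$ the min-max values, the spectra and the essential spectra of $H$ and $H_N$ agree up to $C\eta^N$.
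\end{Theorem}

We begin with the algebraic part. The product rule shows that $\cD_B$ is an algebra, that $\cD_M\cD_B\subset\cD_M$, and that $S_1^*S_2\in\cD_B$ for $S_1,S_2\in\cD_M$. The key fact is that the curvature of $D$ is small:
\begin{equation}\label{eq:curv}
D^2_{X,Y}-D^2_{Y,X}=\I\delta\,(c^*\cB)(X,Y)+\eps^2\mathrm{Riem}(X,Y)=\cO(\eta).
\end{equation}
From now on in this section we conjugate $H$ by $e^{\I\delta\chi}$, which replaces $a_\sH,a_\sV$ by $\hat a_\sH,\hat a_\sV$. With $J_0\psi:=\phi_0\psi$ we then have $J_0^*HJ_0=\Heff$.

\begin{Lemma}\label{lem:formal}
For every $N\geq2$ there is $I\in J_0+\eta\cD_M$, with coefficients vanishing on $\partial M$, such that $\tilde h:=I^*HI$ satisfies
\[
HI-I\tilde h\in\eta^N\cD_M,\qquad\tilde h-\Heff\in\eta^2\cD_B .
\]
\end{Lemma}

\begin{proof}
Let $h_0:=L+\lambda_0$, and let $H$ act as a differential expression. We claim that
\begin{equation}\label{eq:homological}
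HS-Sh_0-(H_0^\sV-\lambda_0)S\in\eta\cD_M\qquad\text{for all }S\in\cD_M .
\end{equation}
Indeed, let $S=u\cdot D^k$. When $D_\sH^*\gamma D_\sH S$ is expanded by the product rule, every term except $u\cdot(D^*D)D^k$ contains a factor $\eps$ or $\delta$. By \eqref{eq:curv}, that term equals $SL$ modulo $\eta\cD_M$. Also $(H^\sV-H_0^\sV)S\in\delta\cD_M$ and $S\lambda_0-\lambda_0S\in\eps\cD_M$. This proves \eqref{eq:homological}.

Define recursively
\[
Y_n:=HJ_n-J_nh_n,\qquad J_{n+1}:=J_n-RY_n,\qquad h_{n+1}:=h_n+J_0^*Y_n .
\]
The fibrewise operator $R$ acts only on the coefficients of $Y_n$. By Lemma~\ref{lem:fibre}(b) it preserves $\cD_M$, and it produces coefficients that vanish on $\partial M$. We show by induction that $Y_n\in\eta^{n+1}\cD_M$. For $n=0$ this is \eqref{eq:homological}. If it holds up to $n$, then $J_n-J_0\in\eta\cD_M$ and $h_{n+1}-h_0\in\eta\cD_B$. Modulo $\eta^{n+2}\cD_M$ we therefore have
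\begin{align*}
Y_{n+1}&=Y_n-(HRY_n-RY_nh_{n+1})-J_nJ_0^*Y_n\\
&\equiv Y_n-(H_0^\sV-\lambda_0)RY_n-P_0Y_n=0 .
\end{align*}

Since $J_0^*R=0$, we have $J_N^*J_N=1+Q$ with $Q=(J_N-J_0)^*(J_N-J_0)\in\eta^2\cD_B$. Let $S_\pm$ be the Taylor polynomials of degree $N$ in $Q$ of $(1+Q)^{\pm1/2}$, and set $I:=J_NS_-$. Modulo $\eta^N$,
\[
I^*I\equiv1,\qquad S_-S_+\equiv1,\qquad HI\equiv I\,S_+h_NS_- .
\]
Applying $I^*$ to the last relation gives $\tilde h\equiv S_+h_NS_-$, and so $HI\equiv I\tilde h$. Modulo $\eta^2$ we have $\tilde h\equiv h_1=J_0^*HJ_0=\Heff$.
\end{proof}

To pass from approximate intertwining to spectra, we use the following variant of the Davis--Kahan argument \cite{DK70}.

\begin{Lemma}\label{lem:DK}
Let $X_1,X_2$ be self-adjoint, let $\tau>0$, and let $\Omega$ be a bounded operator with
\[
|\langle X_2w,\Omega u\rangle-\langle w,\Omega X_1u\rangle|\leq\tau\|w\|\|u\|
\]
for $u,w$ in the respective domains. Suppose that $\|\Omega u\|\geq c\|u\|$ on $\ran\id_\cI(X_1)$ for a compact interval $\cI$. Then $\rank\id_\cI(X_1)\leq\rank\id_{\cI'}(X_2)$, where $\cI'=\cI+[-2\tau/c,2\tau/c]$.
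\end{Lemma}

\begin{proof}
We may assume $\cI=[-a,a]$. For $Z:=(1-\id_{\cI'}(X_2))\,\Omega\,\id_\cI(X_1)$ the hypothesis gives $(a+2\tau/c)\|Z\|\leq\|X_2Z\|\leq a\|Z\|+\tau$. Thus $\|Z\|\leq c/2$, and $\id_{\cI'}(X_2)\Omega$ is injective on $\ran\id_\cI(X_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For integers $k\geq0$ let $\cH^k$ be the domain of $L^k$, with norm $\|(1+L)^k\psi\|$. The space $C_c^\infty(B)$ is dense in $\cH^k$, since all powers of a connection Laplacian on a complete manifold are essentially self-adjoint \cite{Che73}. Integration by parts and \eqref{eq:curv} give
\[
\|D^k\psi\|^2\leq\langle\psi,L^k\psi\rangle+C_k\sum_{l<k}\|D^l\psi\|^2 .
\]
By induction, elements of $\cD_B$ of order at most $2p$ are uniformly bounded from $\cH^{k+p}$ to $\cH^k$. Those of $\cD_M$ are uniformly bounded from $\cH^p$ to $\cH$.

\emph{Step 1: Definition of $H_N$.} The operator $\tilde h$ of Lemma~\ref{lem:formal} is symmetric. It has the form $L+\lambda_0+\eta Y$, with $Y\in\cD_B$ of order at most $2p$ for some $p\geq1$. Let $m:=p(2N+1)$ and
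\[
H_N:=\tilde h+\eta^N(1+L)^m,\qquad K:=1+L+\eta^N(1+L)^m .
\]
Then $HI-IH_N\in\eta^N\cD_M$. Fix $s$ such that $\eta^{-N}(HI-IH_N)$ and $\eta^{-1}(I-J_0)$ have order at most $2s$.

For $t\geq1$ we have $\eta t^p\leq\eta^{1/2}(t+\eta^Nt^m)$, as one sees by separating the cases $t^p\leq\eta^{-1/2}$ and $t^p>\eta^{-1/2}$. Consequently, on $\cH^k$ for $0\leq k\leq s$,
\[
\|(H_N-K)(K+\mu)^{-1}\|\leq C\bigl(\mu^{-1}+\eta^{1/2}\bigr)\leq\tfrac12
\]
if $\mu$ is at least some constant $\mu_0$ and $\eta$ is small. By the Kato--Rellich theorem, $H_N$ is self-adjoint on $\cH^m$ with core $C_c^\infty(B)$, and $H_N>-\mu_0$. By the Neumann series, $(H_N+\mu_0)^{-1}$ maps $\cH^k$ into $\cH^{k+m}$, and it has norm at most $2$ as a map into $\cH^{k+1}$.

Hence $A:=(H_N+\mu_0)^{-s}$ is uniformly bounded from $L^2(B)$ to $\cH^s$, and it maps $\cH^m$ into $\cH^{s+m}$. Since $H$ is closed, the bounded operator $\Omega:=IA$ maps $\cH^m$ into the domain of $H$, and
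\begin{equation}\label{eq:Omega}
\|H\Omega-\Omega H_N\|\leq C\eta^N,\qquad\|\Omega-J_0A\|\leq C\eta .
\end{equation}

\emph{Step 2: Lower bounds for $\Omega$ and $\Omega^*$.} We may assume $E>\Lambda_0$. On $\ran\id_{(-\infty,E]}(H_N)$, \eqref{eq:Omega} gives
\[
\|\Omega\psi\|\geq\bigl((E+\mu_0)^{-s}-C\eta\bigr)\|\psi\|\geq c\|\psi\|.
\]
Now let $0\neq\Phi\in\ran\id_{(-\infty,E]}(H)$ and $\psi:=J_0^*\Phi$. Inequality \eqref{eq:lower} at $z=E'$ yields
\[
(E'-E)\|\Phi\|^2+\tfrac14\|D\psi\|^2\leq C\|\psi\|^2 .
\]
The operator $A^{-1}\in\cD_B$ has order $2ms$, so by duality $\|A\psi\|\geq c\|(1+L)^{-ms}\psi\|$. Jensen's inequality then gives
\[
\|A\psi\|\geq c\bigl(1+\|D\psi\|^2/\|\psi\|^2\bigr)^{-ms}\|\psi\|\geq c'\|\Phi\| .
\]
By \eqref{eq:Omega}, $\|\Omega^*\Phi\|\geq(c'-C\eta)\|\Phi\|$. The theorem follows from Lemma~\ref{lem:DK}, applied to $\Omega$ and to $\Omega^*$ with $\tau=C\eta^N$.
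\end{proof}

\begin{Remark}
The first correction in the recursion is $h_2-\Heff=-J_0^*HRY_0=-Y_0^*RY_0$. Modulo $(\eps+\delta^2)\cD_M$ we have $Y_0=-2\I\delta\phi_0\,a_\sH\cdot D$. For $1<\sigma<2$ the leading part of the correction is therefore
\[
-4\delta^2\,D^*\Bigl(\int_{M_x}\phi_0a_\sH\otimes R(\phi_0a_\sH)\Bigr)D,
\]
which increases the effective mass.
\end{Remark}

\section{Critical and Supercritical Magnetic Fields ($\sigma\geq2$)}\label{sec:critical}

If $\delta$ is not small, the field couples the transversal modes at leading order. We can still freeze the geometry and the field at a point. For $x\in B$ let $H_x$ be the magnetic Laplacian of the straight waveguide $S_x:=T_xB\times M_x\subset\RR^{b+f}$ in the constant field $\delta\cB_{c(x)}$, with Dirichlet conditions in the massive case. Set
\[
\Sigma_\delta:=\overline{\bigcup_{x\in B}\spec(H_x)} .
\]
The next proof adapts the localisation method used for magnetic wells by Helffer and Mohamed \cite{HM96}. Kordyukov \cite{Kor} proved an analogous statement for Bochner Laplacians on a fixed manifold.

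\begin{Theorem}\label{thm:critical}
There are $C,\eps_0>0$ such that the following holds for all $\eps\leq\eps_0$ and all $\beta\geq0$. If $z$ lies in one of the sets $\spec(H)$, $\Sigma_\delta$, then its distance to the other is at most $C\eps^{1/3}(1+\delta+z)$.
\end{Theorem}

\begin{proof}
We regard $H$ as the magnetic Laplacian on $\eps^{-1}\cT^\eps\cong(M,G^\eps)$, where the field at a point $Z$ is $\delta\cB_{\eps Z}$. Put
\[
w:=1+\delta+z,\qquad\ell:=\eps^{-1/3}w^{-1/2}.
\]
For the form $\mathfrak q$ of $H$ or of $H_x$, write $\nabla$ for the magnetic derivative and $\|u\|_{\mathfrak q}^2:=\mathfrak q[u]+w\|u\|^2$.

\emph{Step 1: Local comparison.} Let $p\in M_x$, and translate so that $c(x)=0$. We use the coordinates $X\mapsto\exp_x(\eps X)$ and a trivialisation that is the identity on $M_x$. They identify $\{|X|<r_0/\eps\}\times M_x\subset S_x$ with a part of $M$, which is embedded by
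\[
\Theta(X,y)=\eps^{-1}c(\exp_x\eps X)+\nu(\exp_x\eps X,y).
\]
The embedding of $S_x$ is $\Theta_0(X,y)=X+y$. On the ball of radius $10\ell$ about $(0,p)$ in $S_x$,
\[
|\dd\Theta-\dd\Theta_0|\leq C\eps(1+\ell),\qquad|\Theta-\Theta_0|\leq C\eps(1+\ell)\ell .
\]
The two metrics thus differ by at most $C\eps^{2/3}$. On a Euclidean ball of radius $C\ell$ about $\nu(p)$, the two fields differ by at most $C\delta\eps(1+\ell)$. We use the radial gauge centred at $\nu(p)$ for both. The pulled-back potentials then differ by at most
\[
C\delta\eps(1+\ell)\ell\leq C\eps^{1/3}w^{1/2}.
\]
For $u,u'$ supported in the ball, the two forms $\mathfrak q,\mathfrak q'$ therefore define equivalent norms, and
\begin{equation}\label{eq:compare}
|(\mathfrak q-z)(u',u)-(\mathfrak q'-z)(u',u)|\leq C\eps^{1/3}\|u'\|_{\mathfrak q}\|u\|_{\mathfrak q}.
\end{equation}
Magnetic translations along $T_xB$ move any ball in $S_x$ to one centred at a point $(0,p)$.

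\emph{Step 2: Localisation.} Let $H_1$ be $H$ or one of the $H_x$, with form $\mathfrak q$, and let $z\in\spec(H_1)$. Choose a normalised $u$ with $\|(H_1-z)u\|\leq\eps^{1/3}$, so that $\|\nabla u\|^2\leq w$.

Balls of radius $t\leq c/\eps$ have volume comparable to $t^b\min(t,1)^{\dim F}$. A maximal $\ell$-separated set therefore yields Lipschitz functions $\theta_i$, supported in balls of radius $2\ell$, with $\sum\theta_i^2=1$ and $\sum|\dd\theta_i|^2\leq C\ell^{-2}$. The identity
\[
(\mathfrak q-z)(u',\theta_iu)=\langle u',\theta_i(H_1-z)u\rangle+\langle\nabla u',u\,\dd\theta_i\rangle-\langle u'\dd\theta_i,\nabla u\rangle
\]
shows that $|(\mathfrak q-z)(u',\theta_iu)|\leq e_i\|u'\|_{\mathfrak q}$, with numbers $e_i$ such that $\sum e_i^2\leq C\eps^{2/3}w$. Since $\sum\|\theta_iu\|^2=1$, some $u_i:=\theta_iu\neq0$ satisfies
\begin{equation}\label{eq:quasi}
|(\mathfrak q-z)(u',u_i)|\leq C\eps^{1/3}w^{1/2}\|u'\|_{\mathfrak q}\|u_i\|\qquad\text{for all }u'.
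\end{equation}
Taking $u'=u_i$ gives $\|u_i\|_{\mathfrak q}\leq Cw^{1/2}\|u_i\|$.

\emph{Step 3: Transfer.} Use Step 1 to move $u_i$ to the other operator $H_2$, with form $\mathfrak q'$. If $H_1=H$, this is the model $H_x$ at the centre of the ball that supports $u_i$. Otherwise $H_2=H$.

Any test function $u'$ may be multiplied by a cut-off that equals one near the support of $u_i$, is supported in the ball of Step 1, and has gradient at most $C/\ell\leq Cw^{1/2}$. Hence \eqref{eq:compare} shows that \eqref{eq:quasi} also holds for $\mathfrak q'$. By the spectral theorem there is $s\in\spec(H_2)$ with $|s-z|\leq C\eps^{1/3}\sqrt{w(s+w)}$. For small $\eps$ this implies $|s-z|\leq C\eps^{1/3}w$. The estimate extends to the closure $\Sigma_\delta$ by continuity.
\end{proof}

\section{Application to Quantum Tubes}\label{sec:tubes}

In the first two subsections $B$ is a curve in $\RR^3$, with arc length $x$ and unit tangent $\tau$. We view the field as a vector, with components $\cB^\parallel$ along the curve and $\cB^\perp$ normal to it. Horizontal one-forms are identified with functions.

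\subsection{The Diamagnetic Potential}

Consider a hollow tube whose cross-section is any smooth simple closed curve, of length $l(x)$ and enclosing an area $S(x)$. At $\eps=0$ the weight $\phi_0^2$ is constant on each fibre. The minimising one-form in \eqref{eq:W0} is then a constant multiple of arc length, and by Stokes' theorem its integral is $\pm\cB^\parallel S$. Hence
\[
W_0=\frac1l\int_{M_x}\bigl|\cB^\perp\times(\nu-\av\nu)\bigr|^2+\Bigl(\frac{\cB^\parallel S}{l}\Bigr)^2 .
\]
For a circle of radius $r$ this equals $\frac14r^2\bigl((\cB^\parallel)^2+2|\cB^\perp|^2\bigr)$, the potential found in \cite{HLT} for infinite tubes and $\sigma=1$. By Theorem~\ref{thm:main} it also governs closed tubes and all $\sigma<2$.

\subsection{Optimality of the Error}

The next theorem gives a matching lower bound for each eigenvalue in the relevant range. It applies to every profile, and so to both $\Heff$ and $\Ha$.

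\begin{Theorem}\label{thm:sharp}
Let $M$ be a massive tube around a closed curve, with constant $\lambda_0$. Suppose that $\cB^\perp$ vanishes nowhere on the curve and that $\partial_x^\sH\phi_0$ vanishes identically on no fibre. Let $h$ be the adiabatic operator of a profile. There are $c,c_1,C_1,\eta_0>0$ such that, for $\eta\leq\eta_0$,
\[
E_j(h)-E_j(H)\geq c\,\eta^2\bigl(E_j(h)-\Lambda_0\bigr)
\]
for every $j$ with $C_1\eta^2\leq E_j(h)-\Lambda_0\leq c_1$.
\end{Theorem}

\begin{proof}
We use the notation of Section~\ref{sec:adiabatic} and take $c_1<E'-\Lambda_0$. Here $\mathfrak m=0$, and differentiating $\|\phi_0\|_{L^2(M_x)}^2=1$ shows that $\partial_x^\sH\phi_0$ is fibrewise orthogonal to $\phi_0$. Hence
\[
(1-JJ^*)\omega=\omega_0+\cO(\eta^2),\qquad
\omega_0:=\eps\,\partial_x^\sH\phi_0+\I\delta\,\cB_{c(x)}(\nu-\av\nu,\tau)\,\phi_0 .
\]
The first summand of $\omega_0$ is real and the second is imaginary. The hypotheses and compactness of $B$ therefore give $\int_{M_x}\phi_0|\omega_0|^2\geq c\eta^2$. The function $\zeta:=\eta^{-1}(1-JJ^*)(\phi_0\omega_0)$ is bounded and vanishes on $\partial M$. For small $\eta$,
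\begin{equation}\label{eq:zeta}
\operatorname{Re}\langle\zeta,(1+\gamma)\omega\rangle_{L^2(M_x)}=\frac2\eta\int_{M_x}\phi_0|\omega_0|^2+\cO(\eta^2)\geq c\eta .
\end{equation}

Let $e:=E_j(h)-\Lambda_0$, and let $\psi$ be a unit vector in the span of the first $j+1$ eigenfunctions of $h$. By \eqref{eq:product},
\[
h-\Lambda_0=-(1+\cO(\eps))D^2+\cO(\eta)D+\cO(\eta^2).
\]
For $C_1\geq\max(C_0,1)$ we have $\|(h-\Lambda_0)\psi\|\leq e$. Together with \eqref{eq:diag} this gives $\|D\psi\|^2\leq Ce$ and $\|D^2\psi\|\leq Ce$.

Suppose first that $(h-\Lambda_0)[\psi]\geq e/2$. If $C_1$ is large, \eqref{eq:diag} gives $\|D\psi\|^2\geq e/8$. The function $\Psi:=\zeta D\psi$ satisfies $J^*\Psi=0$, $\|D_\sH\Psi\|\leq Ce$ and $q[\Psi]\leq Ce$. By \eqref{eq:identity} and \eqref{eq:zeta},
\[
|q(\Psi,J\psi)|\geq c\eta e-C\eta e^{3/2}-C\eta^2e^{1/2}\geq\tfrac12c\,\eta e,
\]
provided that $c_1$ is small and $C_1$ is large. For $0\leq z\leq E'$ it follows that
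\[
\|K_zT^{1/2}\psi\|^2\geq\frac{|q(\Psi,J\psi)|^2}{(q-z)[\Psi]}\geq c_2\eta^2e
\]
with a constant $c_2>0$. We take $z:=E_j(h)-\frac12c_2\eta^2e$. Then
\[
\langle T^{1/2}\psi,F_zT^{1/2}\psi\rangle=(h-z)[\psi]-\|K_zT^{1/2}\psi\|^2<0 .
\]
If instead $(h-\Lambda_0)[\psi]<e/2$, the same inequality holds for small $\eta$, because already $(h-z)[\psi]<0$. Thus $F_z$ is negative definite on a space of dimension $j+1$. By \eqref{eq:schur} so is $q-z$, and $E_j(H)<z$.
\end{proof}

On a closed curve $E_j(L)$ is comparable to $\eps^2j^2$ for $j\geq1$, uniformly in the enclosed flux. By \eqref{eq:diag}, the numbers $E_j(h)-\Lambda_0$ covered by the theorem therefore occur on every scale between $\eta^2$ and $1$.

\begin{Example}
Let $B$ be the unit circle in a horizontal plane and let the field be constant, non-zero and vertical. As cross-section take a small non-circular ellipse, centred on the curve, which makes one full turn at constant speed. Then $\lambda_0$ is constant. The function $\partial_x^\sH\phi_0$ is, up to sign, the angular derivative of the ground state of the ellipse, which is not radial. So Theorem~\ref{thm:sharp} applies. In this example $\cA_B$ is not exact.
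\end{Example}

\subsection{Breakdown at the Critical Field Strength}\label{sec:fail}

Let $\beta=\delta\eps^{-2}$ with $\delta>0$ small and fixed, and let $\eps\to0$. In the example above, the eigenvalues at a small fixed distance above $\Lambda_0$ are missed by at least $c\delta^2$, both by $\Heff$ and by $\Ha$. The range $\sigma<2$ in which the error of Theorem~\ref{thm:main} tends to zero is therefore optimal.

Passing to operators of higher order does not restore the dispersion relation either. Take the straight strip with cross-section $[-\frac12,\frac12]$ in a unit constant field, and fix any $\delta>0$. After a Fourier transform, $H$ is the direct integral over $\xi\in\RR$ of the Dirichlet operators $-\partial_y^2+(\xi+\delta y)^2$, where $\xi$ is $\eps$ times the wave number. Their lowest eigenvalue $\mu(\xi)$ is simple, real analytic and independent of $\eps$. Trial functions concentrated near an endpoint, together with the pointwise lower bound on the potential, give
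\[
\frac{\mu(\xi)-\xi^2}{|\xi|}\longrightarrow-\delta\qquad(\xi\to\pm\infty).
\]
No polynomial behaves in this way, so $\mu$ is not a polynomial on any interval. The dispersion relations of translation invariant differential operators of bounded order are polynomials of bounded degree, and so are their pointwise limits. No such family can reproduce $\mu$ on an interval as $\eps\to0$.

\end{document}
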